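\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\renewcommand{\c}{\vec c}
\newcommand{\x}{\vec x}
\newcommand{\y}{\vec y}
\newcommand{\w}{\vec{\omega}}
\newcommand{\Db}{\mathsf{D}^{\mathrm b}}
\newcommand{\Tca}{T^{\mathrm{ca}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
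\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\md}{\mathsf{mod}}

\begin{document}

\title[ACM tilting bundles of type $(2,2,2,p)$]{A short proof of the structure theorem for ACM tilting bundles on a Geigle-Lenzing plane of type $(2,2,2,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16G10, 14F08, 16G50, 18G80}
\keywords{Geigle-Lenzing projective plane, tilting bundle, ACM bundle, matrix factorization, exceptional sequence}

\begin{abstract}
Let $\X$ be the Geigle-Lenzing projective plane with weights $(2,2,2,p)$. Chen, Ruan and Weng determined the ACM tilting bundles on $\X$ whose indecomposable summands of rank four lie in the positive rigid domains of one another. We give a short proof of their theorem. An explicit matrix factorization labels the summands of rank four by intervals, and a count of line bundles gives the shape of the tilting bundle. To prove generation, we pass to the $2$-canonical tilting bundle by exchanging one summand at a time. No cluster tilting theory is needed.
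\end{abstract}

\maketitle

\section{Introduction}

The weighted projective lines of Geigle and Lenzing \cite{GL} were extended to all dimensions by Herschend, Iyama, Minamoto and Oppermann \cite{HIMO}. Each of the resulting Geigle-Lenzing projective spaces carries a canonical tilting bundle, and one would like to know which other tilting bundles it has. For the weighted projective lines of type $(2,2,n)$ the answer is given in \cite{CLR}. Upper sets in the Picard group, which will appear below, also classify the $d$-tilting bundles made of line bundles on $d$-dimensional smooth toric Fano stacks of Picard number one or two \cite{To}.

In dimension two, Chen, Ruan and Weng \cite{CRW1} introduced the $2$-extension bundles, a class of arithmetically Cohen-Macaulay (ACM) bundles of rank four. In \cite{CRW2} they constructed a family of ACM tilting bundles on the plane $\X$ of type $(2,2,2,p)$. Their main theorem \cite[Theorem 4.11]{CRW2} characterizes this family by the condition that $E\in\Dom^+(F)$ for all indecomposable summands $E,F$ of rank four. Their proof describes rigid domains in the Auslander-Reiten quiver, counts line bundles along $\w$-orbits, and goes through four cases to find the remaining summands. Generation is obtained from a series of computations with thick subcategories, together with the correspondence between $2$-tilting bundles and slices in $2$-cluster tilting subcategories \cite[Theorem 7.17]{HIMO}.

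In this paper we prove the same theorem, for every $p\ge2$ and in every characteristic, by more elementary means. There are three simplifications.
\begin{itemize}
\item Each indecomposable ACM bundle of rank four is a sum $\bA_u+\bB_v$ of two explicit free modules inside a fixed module. The vanishing statements we need follow from this, and the condition $E\in\Dom^+(F)$ says that two intervals $[u,v]$ are nested.
\item We sort the line bundles into four colours and count one colour at a time. The case of equality then exhibits the summands directly.
\item A rigid ACM bundle which differs from an ACM tilting bundle in a single summand is again tilting. Two kinds of such exchanges connect every member of the family to a shift of the $2$-canonical tilting bundle. This replaces the whole generation argument.
\end{itemize}

The statement, the notion of rigid domain, and the plan of bounding the number of summands and examining equality are due to \cite{CRW2}; none of the results of that paper is used here. Our labels are analogous to those of Chen, Ruan and Zhang \cite{CRZ} for type $(2,2,n)$. The matrix factorization is of the classical Clifford type \cite{BEH}; see \cite{KLM} for matrix factorizations of extension bundles in dimension one. The exchange principle is a known property of exceptional sequences, see for instance \cite[Lemma 2.9]{LYY}. Borisov and Wang \cite{BW} likewise prove fullness by successive replacements, for line bundles on toric stacks.

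The paper has three further sections. Section \ref{sec:prelim} lists the results that we quote. In Section \ref{sec:rigid} we construct the indecomposable ACM bundles and compute the parts of their rigid domains that we need. In Section \ref{sec:tilting} we first treat tilting bundles consisting of line bundles, see Theorem \ref{thm:line}, and then prove the main result, Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation and state the known results used later. The field $\kk$ is algebraically closed, $D:=\Hom_\kk(-,\kk)$, and $p\ge 2$ is an integer.

\subsection{Geigle-Lenzing projective planes of type $(2,2,2,p)$}
Put
\[R:=\kk[X_1,\dots,X_4]/(f),\qquad f:=X_1^2+X_2^2+X_3^2+X_4^p.\]
This ring is graded, with $\deg X_l=\x_l$, by the abelian group $\L$ with generators $\x_1,\dots,\x_4$ and relations $2\x_1=2\x_2=2\x_3=p\x_4=:\c$. Let $\w:=\c-\sum_l\x_l$. We write $\x\le\y$ if $\y-\x$ is a sum of generators, and $[\x,\y]$ for the intervals of this order. An element of $\L$ has a unique expression $\sum_{l\in J}\x_l+n\x_4$ with $J\subset\{1,2,3\}$ and $n\in\Z$, and it is $\ge0$ exactly when $n\ge0$.

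The category $\coh\X$ is the quotient of the category of finitely generated $\L$-graded $R$-modules by the finite dimensional ones. The \emph{line bundles} $\OO(\x)$ are the images of the modules $R(\x)$, and the \emph{ACM bundles} are the images of the graded maximal Cohen-Macaulay modules. An object $V$ of $\coh\X$ is \emph{rigid} if $\Ext^n(V,V)=0$ for $n>0$. It is \emph{tilting} if it is basic and rigid and $\thick V=\Db(\coh\X)$. We denote by $|V|$ the number of its indecomposable summands, and call $X$ and $Y$ \emph{compatible} if $X\oplus Y$ is rigid.

\begin{theorem}[\cite{HIMO}]\label{thm:HIMO}
The following assertions hold.
\begin{itemize}
\item[(a)] The category $\coh\X$ is Ext-finite of global dimension $2$, and we have $\Ext^n(X,Y)\simeq D\Ext^{2-n}(Y,X(\w))$.
\item[(b)] The functor from graded maximal Cohen-Macaulay modules to $\coh\X$ is fully faithful. In particular, $\Hom(\OO(\x),\OO(\y))=R_{\y-\x}$, which is nonzero if and only if $\x\le\y$. For a line bundle $L$ and an ACM bundle $X$ we have $\Ext^1(L,X)=0=\Ext^1(X,L)$.
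\item[(c)] The stable category of ACM bundles modulo line bundles is triangle equivalent to $\Db(\md\kk\mathbb A_{p-1})$, and its Auslander-Reiten translation is $\tau=(\w)[1]$.
\item[(d)] The $2$-canonical bundle $\Tca:=\bigoplus_{\x\in[0,2\c]}\OO(\x)$ is tilting.
\end{itemize}
\end{theorem}

By (b), we may identify an ACM bundle with its module.

\subsection{Exceptional sequences}
A sequence $(F_1,\dots,F_n)$ of rigid sheaves is \emph{exceptional} if $\End(F_a)=\kk$ for all $a$ and $\Ext^*(F_b,F_a)=0$ for $a<b$. Its Euler matrix is unitriangular, so the classes $[F_a]$ are linearly independent in $K_0(\coh\X)$. Suppose that the sequence generates $\Db(\coh\X)$. Then these classes form a basis. Moreover, if $U$ is the sum of all its members but one, then mutating the omitted member to the left \cite{Bo} gives a semiorthogonal decomposition $\Db(\coh\X)=\langle\thick Z,\thick U\rangle$ with $Z$ an exceptional object. Hence
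\begin{equation}\label{eq:quotient}
\Db(\coh\X)/\thick U\simeq\Db(\md\kk).
\end{equation}

\subsection{$2$-extension bundles and rigid domains}
For $0\le n\le p-2$ and $k\in\Z$, let $K$ be the kernel of the epimorphism
\begin{equation}\label{eq:gamma}
\gamma\colon\bigoplus_{l=1}^3\OO((n+k)\x_4-\x_l)\oplus\OO((k-1)\x_4)\longrightarrow\OO((n+k)\x_4)
\end{equation}
with entries $X_1,X_2,X_3,X_4^{n+1}$. The space $\Ext^1(K,\OO(\w+k\x_4))$ is one dimensional, and the middle term of a nonsplit extension is the \emph{$2$-extension bundle} $\langle n,k\rangle$, see \cite[Section 3.1]{CRW1}.

Let $E$ be an indecomposable ACM bundle of rank four. As in \cite{CRW2}, its \emph{rigid domain} $\Dom(E)$ is the set of indecomposable ACM bundles compatible with $E$. The positive part of the rigid domain is
\[\Dom^+(E):=\{X\in\Dom(E)\mid\Hom(X,E(-\x_4))=0=\Hom(E(\x_4),X)\}.\]

\section{Rigid domains and intervals}\label{sec:rigid}

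In this section we attach integers to the indecomposable ACM bundles and express compatibility by inequalities between them.

\subsection{Line bundles}

\begin{setting}
Let $G:=\{0,\x_2-\x_3,\x_1-\x_3,\x_1-\x_2\}$, a subgroup of $\L$ isomorphic to $(\Z/2)^2$. Every line bundle is exactly one of
\[A^q_m:=\OO(\w+m\x_4+q),\qquad B^q_m:=\OO((m-p-1)\x_4+q)\qquad(q\in G,\ m\in\Z).\]
We call $A$ or $B$ its \emph{type}, $q$ its \emph{colour} and $m$ its \emph{index}. Since $2\w=-(p+2)\x_4$, we have
\begin{equation}\label{eq:shift}
A^q_m(\w)=B^q_{m-1},\qquad B^q_m(\w)=A^q_{m-p-1}.
\end{equation}
Put $A^q[a,b]:=\{A^q_m\mid a\le m\le b\}$, and define $B^q[a,b]$ in the same way. We identify $\OO(\x)$ with $\x$, and call a set of line bundles rigid if its direct sum is rigid. We write $L\prec L'$ if $\Ext^2(L',L)\ne0$, that is, if $L\le L'(\w)$. Thus $L$ and $L'$ are compatible unless $L\prec L'$ or $L'\prec L$.
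\end{setting}

\begin{lemma}\label{lem:table}
Let $L,L'$ be line bundles with indices $m,m'$, and let $d:=m'-m$. The conditions for $L\le L'$ and for $L\prec L'$ are as follows.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{L\le L'}&\multicolumn{2}{c}{L\prec L'}\\
\text{types of }L,L'&\text{same colour}&\text{different}&\text{same colour}&\text{different}\\ \hline
A,A\text{ or }B,B&d\ge0&d\ge p&d>2p&d>p\\
B,A&d\ge p&d\ge0&d>0&d>p\\
A,B&d\ge2p&d\ge p&d>p&d>2p
\end{array}
\]
\end{lemma}

\begin{proof}
Two different colours differ by $\x_{l'}-\x_{l''}$, where $\{l,l',l''\}=\{1,2,3\}$. In the six cases of the left half, the degree of $L'$ minus that of $L$ equals
\begin{equation}\label{eq:degrees}
\begin{array}{c@{\qquad}c}
d\x_4,&\x_{l'}+\x_{l''}+(d-p)\x_4,\\
\x_1+\x_2+\x_3+(d-p)\x_4,&\x_l+d\x_4,\\
\x_1+\x_2+\x_3+(d-2p)\x_4,&\x_l+(d-p)\x_4.
\end{array}
\end{equation}
This gives the left half, and the right half follows by \eqref{eq:shift}.
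\end{proof}

From the left half we read off
\begin{align}
[B^g_u,B^g_{v+p}]&=B^g[u,v+p]\cup\bigcup_{q\ne g}\big(A^q[u,v]\cup B^q[u+p,v]\big)&&(0<v-u\le p),\label{eq:Bint}\\
[A^h_{v-p},A^h_{u+p}]&=A^h[v-p,u+p]\cup\bigcup_{q\ne h}B^q[v,u+p]&&(0<v-u<p).\label{eq:Aint}
\end{align}
For $v=u+p$, the interval \eqref{eq:Bint} is a shift of $[0,2\c]$. Thus $|\Tca|=5p+7$.

Given a rigid set of line bundles, we call a colour \emph{large} if the set has more than $p+2$ members of that colour.

\begin{lemma}\label{lem:large}
In a rigid set of line bundles, all members of a large colour have the same type. For each type there is at most one large colour.
\end{lemma}

\begin{proof}
Suppose that a colour occurs in both types, and let $a\le a'$ be its extreme indices in type $A$. By Lemma \ref{lem:table}, its indices in type $B$ lie in $[a',a+p]$. So it has at most $(a'-a+1)+(a+p-a'+1)=p+2$ members.

Now let $m<m'$ be the extreme indices of a large colour, so that $m'-m\ge p+2$. In the same type, any other colour has its indices in $[m'-p,m+p]$, which contains at most $p-1$ integers.
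\end{proof}

\subsection{Indecomposable ACM bundles of rank four}
Put $\bA_m:=\bigoplus_{q\in G}A^q_m$ and $\bB_m:=\bigoplus_{q\in G}B^q_m$, with $G$ ordered as listed above. Let
\[\Phi:=\begin{pmatrix}0&-X_1&-X_2&-X_3\\X_1&0&-X_3&X_2\\X_2&X_3&0&-X_1\\X_3&-X_2&X_1&0\end{pmatrix}\]
be the matrix of multiplication by a pure quaternion. Its square is the scalar $-(X_1^2+X_2^2+X_3^2)$, which equals $X_4^p$ in $R$. By \eqref{eq:degrees}, it defines morphisms $\bB_m\to\bA_m$ and $\bA_m\to\bB_{m+p}$. For $0\le v-u\le p$, let $E_{u,v}$ be the image of
\[M_{u,v}:=\begin{pmatrix}X_4^{v-u}&\Phi\\ \Phi&X_4^{u+p-v}\end{pmatrix}\colon\bA_u\oplus\bB_v\longrightarrow\bA_v\oplus\bB_{u+p}.\]
With the block matrix $\sigma:=\diag(1,-1)$, the pair $(M_{u,v},\sigma M_{v,u+p}\sigma)$ is a matrix factorization of $f$. By \cite{Ei}, the associated periodic complex over $R$ is exact and its images are maximal Cohen-Macaulay. So $E_{u,v}$ is an ACM bundle, and there is an exact sequence
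\begin{equation}\label{eq:hull}
0\to E_{u,v}\to\bA_v\oplus\bB_{u+p}\to E_{v,u+p}\to0.
\end{equation}
Clearly $E_{u,v}(\x_4)=E_{u+1,v+1}$. Using \eqref{eq:shift} and interchanging the two blocks, we get
\begin{equation}\label{eq:Eshift}
E_{u,v}(\w)\simeq E_{v-p-1,u-1},\qquad E_{u,v}(-\w)\simeq E_{v+1,u+p+1}.
\end{equation}

The element $X_4$ is a nonzerodivisor of $R$. Embed $\bA_m$ and $\bB_m$ into the graded module $Q:=\bA_0[X_4^{-1}]$ by $X_4^{-m}$ and $X_4^{-m}\Phi$, respectively. All four blocks of $M_{u,v}$ then become inclusions, so we may identify
\begin{equation}\label{eq:lattice}
E_{u,v}=\bA_u+\bB_v\subset\bA_v\cap\bB_{u+p}\subset Q.
\end{equation}
Each of these submodules has rank four and becomes $Q$ when $X_4$ is inverted. In the extreme cases we have $E_{m,m}=\bA_m$ and $E_{m-p,m}=\bB_m$.

\begin{lemma}\label{lem:hom}
Let $X$ and $Y$ be nonzero direct summands of $E_{u,v}$ and $E_{u',v'}$. If $\Hom(X,Y)\ne0$, then $u\le u'$ and $v\le v'$. The converse holds if $X=E_{u,v}$ or $Y=E_{u',v'}$.
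\end{lemma}

\begin{proof}
A nonzero morphism $E_{u,v}\to E_{u',v'}$ remains nonzero after inverting $X_4$. By \eqref{eq:lattice} it therefore induces nonzero morphisms $\bA_u\to\bB_{u'+p}$ and $\bB_v\to\bA_{v'}$, and Lemma \ref{lem:table} gives $u\le u'$ and $v\le v'$. Conversely, these inequalities give an inclusion $E_{u,v}\subset E_{u',v'}$ which becomes bijective after inverting $X_4$. Its restriction to $X$ and its projection to $Y$ are therefore nonzero.
\end{proof}

The next result matches our labels with those of \cite{CRW2}, and recovers the known list of indecomposable ACM bundles.

\begin{proposition}\label{prop:list}
For $0<v-u<p$ we have $\End(E_{u,v})=\kk$ and $E_{u,v}\simeq\langle v-u-1,u\rangle$. These bundles are pairwise nonisomorphic, and every indecomposable ACM bundle is one of them or a line bundle.
\end{proposition}

\begin{proof}
An endomorphism of $E_{u,v}$ lifts to the free module $\bA_u\oplus\bB_v$, whose eight summands have no morphisms between them by Lemma \ref{lem:table}. So it acts by scalars $\lambda_q$ on $A^q_u$ and $\mu_q$ on $B^q_v$. Extending it to $Q$ gives $\diag(\lambda_q)\Phi=\Phi\diag(\mu_q)$. Thus $\lambda_q=\mu_{q'}$ whenever $q\ne q'$, and all eight scalars agree.

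The bundles are pairwise nonisomorphic by Lemma \ref{lem:hom}. By \eqref{eq:hull} and \eqref{eq:Eshift} we have $\tau E_{u,v}=E_{u-1,v-1}$, so they fill $p-1$ orbits of $\tau$. The Auslander-Reiten quiver $\Z\mathbb A_{p-1}$ of $\Db(\md\kk\mathbb A_{p-1})$ has just $p-1$ orbits \cite{Ha}. So the list is complete by Theorem \ref{thm:HIMO}(c).

Finally, for $n=v-u-1$ and $k=u$, the source of \eqref{eq:gamma} is $\bigoplus_{q\ne0}A^q_v\oplus B^0_{u+p}$. Keep only the corresponding four rows of $M_{u,v}$. The column of $A^0_u$ becomes zero, the column of $B^0_v$ is killed by $\gamma$ because $f=0$, and the other six columns become the Koszul relations among the entries of $\gamma$, up to sign. These entries have no common zero on $\X$, so the Koszul relations generate $K$, and we obtain an epimorphism $E_{u,v}/A^0_u\to K$. The same four elements are the nonzero entries in the column of $A^0_u$ in $M_{u,v}$. Hence $E_{u,v}/A^0_u$ is a vector bundle of rank three, as is $K$, and the epimorphism is an isomorphism. The resulting extension of $K$ by $A^0_u=\OO(\w+u\x_4)$ is nonsplit, since $E_{u,v}$ is indecomposable.
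\end{proof}

\subsection{Rigid domains and exchanges}
Two intervals are \emph{nested} if one contains the other. The \emph{length} of $[u,v]$ is $v-u$.

\begin{proposition}\label{prop:dom}
Let $E=E_{u,v}$ and $F=E_{u',v'}$ be indecomposable.
\begin{itemize}
\item[(a)] We have $F\in\Dom^+(E)$ if and only if $[u,v]$ and $[u',v']$ are nested. In particular, $E$ is rigid.
\item[(b)] The line bundles in $\Dom(E)$ are those in $A^q[v-p,u+p]\cup B^q[u,v+p]$ for $q\in G$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma \ref{lem:hom}, the two vanishing conditions in the definition of $\Dom^+(E)$ say that the intervals are nested. It remains to see that nested intervals give compatible bundles. By symmetry and Serre duality, it suffices to show that $\Hom(F,E(\w))$ and $\Ext^1(F,E(\w))$ vanish. The first space is zero by \eqref{eq:Eshift} and Lemma \ref{lem:hom}, as $v'\ge u$. The sequence \eqref{eq:hull} for $E(\w)$ shows that the second is a quotient of $\Hom(F,E_{u-1,v-1})=\Hom(F,E(-\x_4))=0$.

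(b) By Theorem \ref{thm:HIMO} and \eqref{eq:Eshift}, a line bundle $L$ is compatible with $E$ if and only if $\Hom(L,E_{v-p-1,u-1})=0=\Hom(E_{v+1,u+p+1},L)$. Now apply Lemma \ref{lem:hom} to the summands $A^q_m$ of $E_{m,m}$ and $B^q_m$ of $E_{m-p,m}$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $V$ be a basic rigid ACM bundle.
\begin{itemize}
\item[(a)] We have $|V|\le5p+7$, with equality if $V$ is tilting.
\item[(b)] Suppose that $V=U\oplus Y$ and that $U\oplus X$ is an ACM tilting bundle, where $X$ and $Y$ are indecomposable. Then $V$ is tilting.
\end{itemize}
\end{lemma}

\begin{proof}
Each indecomposable ACM bundle is a summand of a unique $E_{u,v}$, and there are no morphisms between different summands of one $E_{u,v}$. By Lemma \ref{lem:hom}, the summands of any basic rigid ACM bundle, ordered by increasing $u+v$, form an exceptional sequence. So their classes in $K_0(\coh\X)$ are linearly independent, and they form a basis if the bundle is tilting. As $|\Tca|=5p+7$, this proves (a).

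In (b), linear independence gives $Y\notin\thick U$. So $Y$ is nonzero in the quotient \eqref{eq:quotient}. Every nonzero object generates $\Db(\md\kk)$ as a thick subcategory, whence $\thick V=\Db(\coh\X)$.
\end{proof}

\section{ACM tilting bundles on $\X$}\label{sec:tilting}

In this section we determine the ACM tilting bundles whose summands of rank four have nested intervals. We begin with those that have no such summand.

\subsection{Tilting bundles consisting of line bundles}

\begin{theorem}[{\cite[Theorem 4.1]{CRW2}}]\label{thm:line}
A direct sum of line bundles is tilting if and only if it is a degree shift of $\Tca$.
\end{theorem}

\begin{proof}
The shifts of $\Tca$ are tilting by Theorem \ref{thm:HIMO}(d). Let $T$ be a tilting sum of line bundles. Since $5p+7>4(p+2)$, there is a large colour $g$. After a shift by $\w$ if necessary, it has type $B$. Call its extreme indices $u$ and $v+p$. By Lemma \ref{lem:table} we have $2\le v-u\le p$, and the summands of any colour $q\ne g$ lie in $A^q[v-p,u+p]\cup B^q[v,u+p]$.

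If $v-u<p$, then $T\oplus E_{u,v}$ is rigid by Proposition \ref{prop:dom}, contrary to Lemma \ref{lem:exchange}(a). So $v=u+p$, and all summands of $T$ lie in the interval \eqref{eq:Bint}. This is a shift of $[0,2\c]$, and it has exactly $|T|$ elements.
\end{proof}

\subsection{A class of ACM tilting bundles on $\X$}
We recall the two steps of the construction in \cite{CRW2}.

\emph{Step $1$}: Choose $0\le i\le j\le p-2$, and integers $k_i,\dots,k_j$ satisfying $k_n\le k_{n-1}\le k_n+1$ for $i<n\le j$. Put $E_n:=\langle n,k_n\rangle$. Choose $g\ne h$ in $G$, and let
\begin{align*}
\LL&:=[(k_i-p-1)\x_4+g,\ (i+k_i)\x_4+g]&&\text{if }i>0,\\
\RR&:=[\w+(j+k_j-p+1)\x_4+h,\ \w+(k_j+p)\x_4+h]&&\text{if }j<p-2.
\end{align*}
Let $\LL:=\emptyset$ if $i=0$, and $\RR:=\emptyset$ if $j=p-2$.

\emph{Step $2$}: Obtain $G'$ from $G$ by deleting $g$ if $i>0$ and deleting $h$ if $j<p-2$. With $\delta^i:=1-\delta_{i,0}$ and $\delta_j:=\delta_{j,p-2}$ (Kronecker symbols), put
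\begin{gather*}
J_1:=[k_j-\delta_j,\ k_i-\delta^i],\qquad J_2:=[i+k_i+\delta^i-p-1,\ j+k_j+\delta_j-p-1],\\
H:=\{\w+a\x_4+q,\ b\x_4+q\mid a\in J_1,\ b\in J_2,\ q\in G'\}.
\end{gather*}
For $I\subset H$ let $S_I:=I\cup((H\setminus I)-\w)$. Choose $I$ to be an \emph{$H$-upset}, which means that $\x\in I$ and $\x\le\y\in H$ imply $\y\in I$. Then put
\begin{equation}\label{eq:T}
T:=\bigoplus_{n=i}^jE_n\ \oplus\bigoplus_{\x\in\LL\cup\RR}\OO(\x)\ \oplus\bigoplus_{\x\in S_I}\OO(\x).
\end{equation}

The equivalence of (a) and (c) below is \cite[Theorem 4.11]{CRW2}. The presence of a summand of rank four is implicit there, since \eqref{eq:T} always has one; the remaining case is Theorem \ref{thm:line}.

\begin{theorem}\label{thm:main}
Let $V$ be an ACM bundle which is not a direct sum of line bundles. Suppose that $E\in\Dom^+(F)$ for all indecomposable summands $E,F$ of $V$ of rank four. Then the following are equivalent.
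\begin{itemize}
\item[(a)] $V$ is tilting.
\item[(b)] $V$ is basic and rigid, and $|V|=5p+7$.
\item[(c)] $V$ has the form \eqref{eq:T}.
\end{itemize}
\end{theorem}

To prove this, we first translate the construction. Put $u_n:=k_n$ and $v_n:=n+k_n+1$. Then $E_n=E_{u_n,v_n}$, and the condition on the $k_n$ says that
\[[u_i,v_i]\subset[u_{i+1},v_{i+1}]\subset\dots\subset[u_j,v_j].\]
We call this the \emph{chain} of $T$. By Proposition \ref{prop:dom}(b), the line bundles compatible with all $E_n$ are those compatible with $E_i$ and $E_j$. They form the set
\[W:=\bigcup_{q\in G}\big(A^q[v_j-p,u_j+p]\cup B^q[u_i,v_i+p]\big).\]
In $W$, two indices of the same type differ by less than $2p$, and any $A^q_a$, $B^{q'}_b$ satisfy $-p\le b-a\le2p$. By Lemma \ref{lem:table}, this leaves two constraints:
\begin{equation}\label{eq:rules}
\parbox{0.84\textwidth}{Two members of $W$ are compatible unless they have the same type, different colours and indices more than $p$ apart, or they are $A^q_a$ and $B^q_b$ with $b\notin[a,a+p]$.}
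\end{equation}
The \emph{long rows} are $B^g[u_i,v_i+p]$ if $i>0$, and $A^h[v_j-p,u_j+p]$ if $j<p-2$. They have $p+2+i$ and $p+2+(p-2-j)$ elements, respectively. Put
\[(s,t):=\begin{cases}(u_i,v_i)&\text{if }i>0,\\(v_i,u_i)&\text{if }i=0,\end{cases}\qquad
(s',t'):=\begin{cases}(u_j,v_j)&\text{if }j<p-2,\\(v_j-p,u_j+p)&\text{if }j=p-2.\end{cases}\]
In all cases we have
\begin{equation}\label{eq:ineq}
v_j-p\le s'\le u_j\le s,t\le v_j\le t'\le u_j+p.
\end{equation}
By \eqref{eq:rules}, the members of $W$ of colour $q\in G'$ that are compatible with the long rows form the set
\[\Omega_q:=A^q[s',t']\cup B^q[t,s+p].\]
Let $\Omega\subset W$ be the union of the long rows and the sets $\Omega_q$ for $q\in G'$.

\begin{lemma}\label{lem:Omega}
The rigid subsets of $\Omega$ with $5p+6+i-j$ elements are precisely the sets $\LL\cup\RR\cup S_I$, where $I$ is an $H$-upset. This union of $\LL\cup\RR$ and $S_I$ is disjoint.
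\end{lemma}

\begin{proof}
The sets $\LL$ and $\RR$, when nonempty, are given by \eqref{eq:Bint} for $(u_i,v_i)$ and by \eqref{eq:Aint} for $(u_j,v_j)$. So the part of $\LL\cup\RR$ with colours outside $G'$ is the union of the long rows. For $q\in G'$, the parts of colour $q$ are as follows.
\[
\begin{array}{c|ccc}
&H&\LL\cup\RR&H-\w\\ \hline
\text{type }A&A^q[s',s-1]&A^q[s,t]&A^q[t+1,t']\\
\text{type }B&B^q[t,t'-1]&B^q[t',s'+p]&B^q[s'+p+1,s+p]
\end{array}
\]
Here $A^q[s,t]$ is empty if $i=0$, as then $s=t+1$. Likewise $B^q[t',s'+p]$ is empty if $j=p-2$, as then $t'=s'+p+1$. The three columns partition $\Omega_q$, and the first two have $p+2$ elements together. Thus $\Omega$ is the disjoint union of $H$, $\LL\cup\RR$ and $H-\w$, and
\[|\LL\cup\RR|+|H|=4(p+2)+i+(p-2-j)=5p+6+i-j.\]
Since $\x\prec\x-\w$, a rigid subset of $\Omega$ of this size must be $\LL\cup\RR\cup S_I$ for some subset $I\subset H$.

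We claim that $L\prec L'$ in $\Omega$ forces $L\in H$ and $L'\in H-\w$. The long rows are compatible with all of $\Omega$, so $L$ and $L'$ have colours in $G'$. Let $m$ and $m'$ be their indices. Lemma \ref{lem:table} and \eqref{eq:ineq} give the following, according to the types of $L,L'$.
\[
\begin{array}{c@{\qquad}l@{\qquad}l}
A,A\colon&m<m'-p\le t'-p\le s,&m'>m+p\ge s'+p\ge t,\\
B,B\colon&m<m'-p\le s\le t',&m'>m+p\ge t+p\ge s'+p,\\
B,A\colon&m<m'\le t',&m'>m\ge t,\\
A,B\colon&m<m'-p\le s,&m'>m+p\ge s'+p.
\end{array}
\]
Comparison with the table proves the claim. Hence $\LL\cup\RR\cup S_I$ fails to be rigid exactly when $\x\prec\y-\w$ for some $\x\in I$ and $\y\in H\setminus I$. As $\x\prec\y-\w$ means $\x\le\y$, this happens exactly when $I$ is not an $H$-upset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(a)}$\Rightarrow${\rm(b)}$\Leftrightarrow${\rm(c)}]
Lemma \ref{lem:exchange}(a) gives (a)$\Rightarrow$(b). Proposition \ref{prop:dom} and Lemma \ref{lem:Omega} give (c)$\Rightarrow$(b).

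Assume (b). The summands of rank four have distinct nested intervals, hence intervals of distinct lengths. So they are $E_n=\langle n,k_n\rangle$ for $n$ in a nonempty set $J\subset[0,p-2]$. Let $i:=\min J$ and $j:=\max J$. The set $P$ of the remaining summands is a rigid subset of $W$. A large colour of $P$ therefore has at most $p+2+i$ members if its type is $B$, and at most $p+2+(p-2-j)$ members if its type is $A$. By Lemma \ref{lem:large},
\[5p+7=|J|+|P|\le(j-i+1)+4(p+2)+i+(p-2-j)=5p+7.\]
So equality holds, and $J=[i,j]$. Moreover, if $i>0$, the members of some colour $g$ form the whole row $B^g[u_i,v_i+p]$. If $j<p-2$, the members of some colour $h$ form the whole row $A^h[v_j-p,u_j+p]$. When both occur, $g\ne h$; otherwise choose the missing colours arbitrarily with $g\ne h$. All other members of $P$ are compatible with these long rows, so $P\subset\Omega$. Now Lemma \ref{lem:Omega} gives (c).
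\end{proof}

For the last implication, call two basic rigid ACM bundles \emph{linked} if one is obtained from the other by replacing one indecomposable summand at a time, passing only through basic rigid ACM bundles. By Lemma \ref{lem:exchange}(b), a bundle linked to a tilting bundle is tilting.

\begin{proof}[Proof of Theorem \ref{thm:main}, {\rm(c)}$\Rightarrow${\rm(a)}]
Let $T$ have the form \eqref{eq:T}. We link it to a shift of $\Tca$.

(1) \emph{The chain can be prolonged at either end by any admissible interval.} Suppose that $i>0$, and let $[u,v]\subset[u_i,v_i]$ be shorter by one. By Proposition \ref{prop:dom}, $E_{u,v}$ is compatible with every $E_n$ and with all members of $W$ of type $A$. The range $[u,v+p]$ that it allows in type $B$ contains $[t,s+p]=[v_i,u_i+p]$, and omits just one end point of $[u_i,v_i+p]$. So exactly one summand of $T$ is incompatible with $E_{u,v}$, namely an end of the long row of colour $g$. Replace it by $E_{u,v}$. The new bundle satisfies (b), so it again has the form \eqref{eq:T}, with $[u,v]$ added to the chain.

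Suppose that $j<p-2$, and let $[u,v]\supset[u_j,v_j]$ be longer by one. Now $E_{u,v}$ is compatible with every $E_n$ and with all members of $W$ of type $B$. The range $[v-p,u+p]$ contains $[s',t']=[u_j,v_j]$ and omits just one end point of $[v_j-p,u_j+p]$. So we can replace an end of the long row of colour $h$ by $E_{u,v}$ in the same way.

We may therefore assume that the chain of $T$ is \emph{full}, that is, $i=0$ and $j=p-2$.

(2) \emph{Any two bundles \eqref{eq:T} with the same full chain are linked.} For a full chain, $g$ and $h$ play no role, and the bundle depends only on $I$. Deleting a minimal element $\x$ from $I$ leaves an $H$-upset, and it replaces $\OO(\x)$ by $\OO(\x-\w)$. So all these bundles are linked to the one with $I=\emptyset$.

(3) \emph{Every full chain can be reached from a shift of $\Tca$.} Let $[u,u+p-1]$ be the largest interval in the chain of $T$. Take the shift of $\Tca$ with summands
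\[[B^0_u,B^0_{u+2p}]=B^0[u,u+2p]\cup\bigcup_{q\ne0}\big(A^q[u,u+p]\cup\{B^q_{u+p}\}\big).\]
By Proposition \ref{prop:dom}(b), all of them except $B^0_{u+2p}$ are compatible with $E_{u,u+p-1}$. Replacing $B^0_{u+2p}$ by $E_{u,u+p-1}$ gives a bundle which satisfies (b), and so has the form \eqref{eq:T} with $i=j=p-2$. Use (1) to insert the other intervals of the chain of $T$, in decreasing order. The result is linked to $T$ by (2). Hence $T$ is tilting.
\end{proof}

\begin{example}
We take the data of \cite[Example 4.9]{CRW2}. Thus $p=5$, the chain is $[0,2]\subset[0,3]$, and $g=\x_1-\x_2$, $h=0$. The long rows are $B^g[0,7]$ and $A^h[-2,5]$. For each of the two colours $q\in G'$, the bundle $T$ contains $A^q[0,2]\cup B^q[3,5]$ and one of $B^q_2\in H$ and $A^q_3\in H-\w$. This makes $2+8+8+7+7=32$ summands. Replacing $B^g_7$ by $E_{0,1}$, and then $A^h_{-2}$ by $E_{0,4}$, gives a tilting bundle with the full chain $[0,1]\subset[0,2]\subset[0,3]\subset[0,4]$.
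\end{example}

\end{document}
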